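# A short proof that the generic loss of forward evolution is elementary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buescu and Oliveira proved that in a generic one-parameter family of implicit difference equations, a periodic orbit can lose forward evolution in only one way: a single transition crosses a nondegenerate fold, while the orbit continues. Their proof uses multijet transversality, the stratification of matrices by corank, and semialgebraic projection and stratification. We give a short, self-contained proof that uses none of these, nor Sard's theorem. We solve the equations of a singular orbit for the perturbation, in which they are linear. The theorem then reduces to evaluating one polynomial on one example. The proof needs only $C^2$ regularity and also gives an almost-everywhere statement.

## 1. The theorem

Fix integers $d,p\ge1$, open sets $\Omega\subset\mathbb R^d$ and $\Lambda\subset\mathbb R$, and $2\le r\le\infty$. A *family* is a tuple $F=(F_0,\dots,F_{p-1})$ of $C^r$ maps
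$$F_j:\Omega\times\Omega\times\Lambda\to\mathbb R^d,\qquad (x,y,\lambda)\mapsto F_j(x,y,\lambda),$$
extended by $F_{j+p}=F_j$. It defines the implicit system $F_j(x_j,x_{j+1},\lambda)=0$. The autonomous case is $p=1$.

Let $\ell$ be a positive multiple of $p$, and let $X=(x_j)_{j\in\mathbb Z/\ell}\in\Omega^\ell$. The *phase* of $j$ is $j\bmod p$, and the *labelled states* of $X$ are $\hat x_j=(j\bmod p,\,x_j)$. Call $X$ *primitive* if the sequence $(\hat x_j)$ has least period $\ell$. Put
$$z_j=(x_j,x_{j+1},\lambda),\qquad A_j=D_xF_j(z_j),\qquad B_j=D_yF_j(z_j),$$
$$\Phi(X,\lambda)=\big(F_j(z_j)\big)_{j\in\mathbb Z/\ell},\qquad L=D_X\Phi .$$
Thus $(Lu)_j=A_ju_j+B_ju_{j+1}$. When all $A_j$ are invertible, the *backward return matrix* is
$$K=C_0C_1\cdots C_{\ell-1},\qquad C_j=-A_j^{-1}B_j .$$

A *singular event* of period $\ell$, or *loss of forward evolution*, is a triple $(X,\lambda,k)$ with $X$ primitive, $\Phi(X,\lambda)=0$ and $\det B_k=0$. As in [BO], it is *elementary* if every $A_j$ is invertible and the following conditions hold.

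- **(E1)** Each $[A_j\ B_j]$ has rank $d$, the matrix $B_k$ has corank one, and all other $B_j$ are invertible.
- **(E2)** $w^TD_y^2F_k(z_k)[v,v]\ne0$, where $v$ spans $\ker B_k$ and $w$ spans $\ker B_k^T$.
- **(E3)** $L$ is invertible, so the orbit continues to a unique local branch $X(\lambda)$.
- **(E4)** Along this branch, $\sigma(\lambda)=\det B_k$ has nonzero derivative at the event.
- **(S)** Zero is an algebraically simple eigenvalue of $K$, and no eigenvalue of $K$ has modulus one.

Let $V_\ell$ be the finite-dimensional space of families whose components are polynomials of degree at most $4\ell$ in $(x,y,\lambda)$.

**Theorem.**

1. *There is a countable intersection of open dense sets of families, in the Whitney $C^r$ topology, on which every singular event of every period is elementary.*
2. *For every family $F$, every $\ell$, and Lebesgue almost every $P\in V_\ell$, every singular event of period $\ell$ of $F+P$ is elementary.*

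*In both cases the labelled states of each such event are pairwise distinct.*

### Previous work and what is new

Part 1 with $r=\infty$ is the classification theorem of Buescu and Oliveira [BO, Theorem 3.7]. They also exclude repeated transitions [BO, Lemma 3.6]. Their two-parameter normal forms are separate results and are not treated here.

Theirs is the only earlier proof I know. It stratifies the possible degeneracies and bounds the codimension of each in turn. It handles the spectral condition by semialgebraic projection and stratification [BCR]. It applies the multijet transversality theorem [GG] twice, once for orbits with repeated transitions and once for the others.

The main contribution of this note is a simpler proof. A kernel vector $v$ of $B_k$ is taken as an additional unknown, so the equations $\Phi=0$, $B_kv=0$ become linear in $F$ and can be solved by Cramer's rule. All the nondegeneracy conditions, including transverse crossing and the spectral condition, follow from the nonvanishing of a single polynomial. No set of degeneracies has to be stratified or have its codimension computed.

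The proof also yields part 2, the exclusion of repeated states, and the range $2\le r<\infty$. Two derivatives are already needed to state (E2).

The devices used have well-known precedents.

- The comparison (1) below of the numbers of states and transitions is from [BO, Lemma 3.6]. We reprove it.
- Counting dimensions of pairs (point, equation) is the classical method of proving Bertini's theorem [H, II.8.18].
- Polynomial perturbation and interpolation along periodic orbits are used by Hunt, Sauer and Yorke [HSY]. Kaloshin [K] reduces generic hyperbolicity to the nonvanishing of a polynomial.
- Avoiding Sard's theorem by treating non-transversality as a condition on a higher jet is an idea of Gromov, developed in [BM].

No result from these sources is used below. Besides calculus, linear algebra and Fubini's theorem, we need two elementary facts about Lebesgue null sets.

- **(N1)** The zero set of a nonzero real polynomial is null. This follows from Fubini's theorem by induction on the number of variables.
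- **(N2)** A $C^1$ map from an $N$-dimensional manifold to $\mathbb R^N$ takes null sets to null sets. If the manifold has smaller dimension, the whole image is null. Both hold because the map is locally Lipschitz.

## 2. One polynomial and one example

Fix $\ell$ and $k$. In this section, the first and second partial derivatives of $F_j$ at $z_j$, for $j\in\mathbb Z/\ell$, are regarded as independent variables.

**Lemma 1.** *There is a polynomial $Q$ in these derivatives and in $v\in\mathbb R^d$ such that, for every unit vector $v$:*

*(a) a singular event with $B_kv=0$ and $Q\ne0$ is elementary;*

*(b) for some values of the derivatives, $B_kv=0$ and $Q\neq0$.*

*Proof.* Let $M=D_{(X,\lambda)}(\Phi,\det B_k)$, a square matrix of size $d\ell+1$. By the chain rule, its entries are polynomials in the derivatives, with coefficients independent of $(X,\lambda)$. Write $\operatorname{adj}$ for the adjugate, and set
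$$
\begin{aligned}
Q_1&=\prod_j\det A_j\ \prod_{j\ne k}\det B_j,\\
Q_2&=\text{the coefficient of $\mu$ in }\det(\mu I-K),\\
Q_3&=\det(I-K\otimes K),\\
Q_4&=v^T\operatorname{adj}(B_k)\,D_y^2F_k(z_k)[v,v],\\
Q_5&=\det M .
\end{aligned}
$$
The only denominators are powers of the $\det A_j$. Hence, for a large integer $a$, the product $Q=Q_1^aQ_2Q_3Q_4Q_5$ is a polynomial divisible by $Q_1$. It is nonzero exactly when all five factors are defined and nonzero.

(a) We read off the conditions from the five factors.

1. Since $Q_1\ne0$, all $A_j$ are invertible, and so are the $B_j$ with $j\neq k$. In particular, each $[A_j\ B_j]$ has rank $d$.
2. The matrix $K$ is singular because $B_k$ is. Since $Q_2\ne0$, its zero eigenvalue is algebraically simple.
3. The eigenvalues of $K\otimes K$ are the products of two eigenvalues of $K$, as one sees by triangularising $K$ over $\mathbb C$. As $K$ is real, these products include $\mu\bar\mu$ for each eigenvalue $\mu$. So $Q_3\ne0$ gives $|\mu|\ne1$, which completes (S). If $Lu=0$, then $u_j=C_ju_{j+1}$ for all $j$. Hence $u_0=Ku_0$, so $u_0=0$ and then $u=0$. This is (E3).
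4. Since $Q_4\ne0$, we have $\operatorname{adj}B_k\ne0$. So $B_k$ has corank one, which completes (E1). The row $v^T\operatorname{adj}B_k$ is nonzero and annihilates $B_k$, so it is a nonzero multiple of $w^T$. This gives (E2).
5. Differentiating along the branch gives $M\,(X',1)=(0,\sigma')$. Since $Q_5\ne0$, this vector is nonzero. This is (E4).

(b) Write $s=v^Ty$, and take the derivatives at the origin of the $\ell$ maps
$$G_j=y-x\quad(j\ne k),\qquad G_k=2(y-sv)+(s^2+\lambda s)v-x .$$
We have
$$D_yG_k=2(I-vv^T)+(2s+\lambda)vv^T,\qquad \det D_yG_k=2^{d-1}(2s+\lambda).$$
At the origin, all $A_j=-I$, and $B_j=I$ for $j\ne k$. Also
$$K=B_k=2(I-vv^T),\qquad \operatorname{adj}B_k=2^{d-1}vv^T,\qquad D_y^2G_k[v,v]=2v .$$
Thus $B_kv=0$, the eigenvalues of $K$ are $0,2,\dots,2$, and
$$Q_1=(-1)^{d\ell},\qquad Q_2=(-2)^{d-1},\qquad Q_3=(-3)^{(d-1)^2},\qquad Q_4=2^d .$$
Finally, $\partial_\lambda\Phi=0$ at the origin, so $Q_5=2^{d-1}\det L$. This is nonzero by item 3, whose proof that $L$ is invertible used only $Q_1\ne0$ and $Q_3\ne0$. ∎

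## 3. Solving for the perturbation

Fix $\ell$, $k$, and the *pattern* of a primitive tuple, meaning the equivalence relation $\hat x_i=\hat x_j$ on $\mathbb Z/\ell$. The pattern determines the number $n$ of distinct labelled states and the number $m$ of distinct *transitions* $(\hat x_j,\hat x_{j+1})$. We claim that
$$m>n\qquad\text{or}\qquad m=n=\ell. \tag{1}$$
Each labelled state begins a transition, so $m\ge n$. If $m=n$, each begins exactly one. Then $\hat x_i=\hat x_j$ implies $\hat x_{i+b}=\hat x_{j+b}$ for all $b\ge0$, and primitivity gives $i=j$ in $\mathbb Z/\ell$. This proves (1).

Let $T$ be the set of $t=(X,\lambda,v)$ such that $X\in\Omega^\ell$ has the given pattern, $\lambda\in\Lambda$ and $|v|=1$. Listing each labelled state once identifies $T$ with an open subset of $\mathbb R^{dn+1}\times S^{d-1}$. So
$$\dim T=d(n+1).$$
Choose a set $R$ of $m$ indices, containing $k$, that represents the distinct transitions. The equations of a singular event with kernel vector $v$ are $E_F(t)=0$, where
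$$E_F(t)=\Big(\big(F_j(z_j)\big)_{j\in R},\ D_yF_k(z_k)v\Big)\in\mathbb R^{d(m+1)} .$$
This expression is $C^1$ in $t$ and linear in $F$.

If $m=n$, let $Q_F(t)$ be the value of $Q$ on $v$ and the derivatives of $F_j$ at $z_j$. If $m>n$, put $Q_F(t)=0$. Call $t$ *bad for $F$* if
$$E_F(t)=0\quad\text{and}\quad Q_F(t)=0 .$$
By (1) and Lemma 1(a), a singular event that is not elementary, or that repeats a labelled state, gives a bad point in the corresponding $T$. So it suffices to exclude bad points.

**Lemma 2.** *For each $t\in T$, a suitable $P\in V_\ell$ realises any prescribed 2-jets (values, first and second derivatives) of $P_j$ at $z_j$, for $j\in R$.*

*Proof.* Different phases have independent polynomials. Within one phase, the points $z_j$ with $j\in R$ are distinct. Fix $j\in R$, and let $q(z)=\prod_i|z-z_i|^4$, where $i$ runs over the other indices in $R$ of the same phase. Let $f$ have the required 2-jet at $z_j$. Multiply $q$ by the second-order Taylor polynomial of $f/q$ at $z_j$. The result has degree at most $4(\ell-1)+2$, the required 2-jet at $z_j$, and zero 2-jet at each of these $z_i$. Now sum over $j$ in each phase. ∎

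**Proposition 3.** *For every family $F$, the set of $P\in V_\ell$ such that $F+P$ has a bad point in $T$ is null.*

*Proof.* Identify $V_\ell$ with $\mathbb R^N$, and put $e=d(m+1)$. For fixed $t$, the condition $E_{F+P}(t)=0$ is a system of $e$ linear equations for $P$:
$$E_P(t)=-E_F(t). \tag{2}$$
By Lemma 2 and since $v\neq0$, it has rank $e$. So $T$ is covered by finitely many open sets $T'$, on each of which one fixed $e\times e$ minor is nonzero. On $T'$, Cramer's rule gives the general solution of (2) as
$$P=\Pi(t,c),\qquad c\in\mathbb R^{N-e},$$
where $c$ lists the coordinates of $P$ outside that minor. The map $\Pi$ is $C^1$, and it is affine in $c$. Its domain $T'\times\mathbb R^{N-e}$ has dimension
$$d(n+1)+N-d(m+1)=N-d(m-n).$$
We must show that $\Pi(Z)$ is null, where
$$Z=\{(t,c)\in T'\times\mathbb R^{N-e}:\ Q_{F+\Pi(t,c)}(t)=0\}.$$

If $m>n$, the domain has dimension less than $N$, and (N2) applies.

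Otherwise $m=n=\ell$, so the domain has dimension $N$ and $R=\mathbb Z/\ell$. Fix $t\in T'$. The function $c\mapsto Q_{F+\Pi(t,c)}(t)$ is a polynomial. By Lemma 2, there is a $P$ such that each $F_j+P_j$ vanishes at $z_j$ and has there the derivatives given by Lemma 1(b). This $P$ solves (2), so it equals $\Pi(t,c)$ for some $c$. The polynomial is nonzero at that $c$.

By (N1), the slice of the closed set $Z$ over each $t$ is therefore null. Hence $Z$ is null by Fubini's theorem, and $\Pi(Z)$ is null by (N2). ∎

## 4. Proof of the theorem

For each $\ell$ there are finitely many indices $k$ and patterns, hence finitely many sets $T$. So Proposition 3 proves part 2, including the statement on distinct labelled states.

For part 1, let $\Gamma$ be a compact subset of one $T$, and let $U_\Gamma$ be the set of families with no bad point in $\Gamma$. As $t$ ranges over $\Gamma$, the points $z_j$ range over a compact set $W\subset\Omega\times\Omega\times\Lambda$.

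*The set $U_\Gamma$ is open.* For $F\in U_\Gamma$, the continuous function $|E_F|+|Q_F|$ has a positive lower bound on $\Gamma$. It stays positive under any change of $F$ that is sufficiently $C^2$-small on $W$.

*The set $U_\Gamma$ is dense.* Let $F$ be any family. Choose a smooth function $\chi$ with compact support in $\Omega\times\Omega\times\Lambda$ that equals $1$ near $W$. By Proposition 3, there are $P^{(i)}\to0$ in $V_\ell$ with $F+P^{(i)}\in U_\Gamma$. The family $F+\chi P^{(i)}$ agrees with $F+P^{(i)}$ near $W$, so it also lies in $U_\Gamma$. The perturbations $\chi P^{(i)}$ are supported in one compact set, and they and each of their derivatives tend uniformly to zero. Hence $F+\chi P^{(i)}\to F$ in the Whitney $C^r$ topology.

Over all periods there are countably many sets $T$, and each is a countable union of compact sets $\Gamma$. A family in the intersection of the corresponding $U_\Gamma$ has no bad points. All its singular events are therefore elementary and have distinct labelled states. ∎
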